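\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\I}{\mathrm{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fin}{\mathbf{f}}
\newcommand{\arch}{\mathbf{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
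\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\wL}{\widetilde{\Lambda}}
\newcommand{\GC}{\Gamma_{\mathbb{C}}}
\newcommand{\GR}{\Gamma_{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\langle \I_n(f),\,\I_n(f)\rangle}

\title{A Short Proof of the Period Formula\\ for the Ikeda--Yamana Lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higashitani expressed the Petersson norm of the Ikeda--Yamana lift of a Hilbert eigenform of level one to $GU(n,n)$, $n$ odd, as a product of adjoint $L$-values. We give a short proof of this formula. Each local Rankin--Selberg integral is evaluated at one point only, where it is given by Parseval's identity for the Siegel series. No local densities, Koecher--Maass integrals or residues of Eisenstein series on $GU(n,n)$ are needed. The proof also corrects the powers of $2$ and of the discriminant of the base field in the formula.
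\end{abstract}

\textbf{Keywords}: Ikeda lift, Petersson norm, Siegel series, adjoint $L$-function.

\section{Introduction}\label{sec1}

When a cusp form is obtained by a lifting, its Petersson norm is expected to be a product of $L$-values of the form that was lifted. For the lifts constructed by Ikeda \cite{I1,I2}, such formulas were conjectured by Ikeda, and proved by Katsurada and Kawamura \cite{KK} for symplectic groups and by Katsurada \cite{K} for unitary groups. Katsurada, Kim and Yamauchi \cite{KKY} treated the group $E_{7,3}$. In odd degree the unitary result is the following; the completed $L$-functions are defined in Section~\ref{subsec3-2}.

\begin{thm*}[{\cite[Theorem 2.1(2)]{K}}]
Let $E$ be an imaginary quadratic field with quadratic character $\eps$, let $n$ be odd, and let $f\in S_\kappa(\SL_2(\mathbb Z))$ be a normalized eigenform. The classical Petersson norm of Ikeda's Hermitian lift of $f$ of degree $n$ equals
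\[
2^{-n\kappa-(n-1)(n+2)}|D_E|^{(n-1)\kappa/2+5n(n-1)/4}
\prod_{i=1}^n\wL(i,f,\Ad,\eps^{i-1})\prod_{i=2}^n\wL(i,\eps^i).
\]
\end{thm*}

Yamana \cite{Y} extended the lift of odd degree to arbitrary CM extensions, and Higashitani \cite{H} extended the period formula to this \emph{Ikeda--Yamana lift}. We give a new proof of Higashitani's theorem in its full generality.

\begin{mainthm*}
Let $F$ be a totally real field of degree $d_F$, let $E/F$ be a quadratic CM extension with quadratic character $\eps$, and let $n$ be odd. Let $f$ be a cuspidal Hilbert eigenform of level one, weight $(\kappa_v)_v$ and trivial central character, and put $\kappa=\sum_v\kappa_v$. Let $\I_n(f)$ be its Ikeda--Yamana lift with respect to a Hecke character $\chi$ of $E$ that is trivial on the ideles of $F$. Then, for the Tamagawa measure,
\begin{align*}
&\per\\
={}&2^{1-n\kappa-nd_F}|D_E|^{n(n-1)/4}|D_F|^{-n(2n-1)/2}
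\prod_{i=1}^n\GC(i)^{d_F}\frac{\Lambda(i,f,\Ad,\eps^{i-1})}{\Lambda(n+i,\eps^{i-1})}\\
={}&2^{1-n\kappa-n^2d_F}|D_E|^{n(n-1)/4}|D_F|^{-n(2n-1)/2}
\prod_{i=1}^n\frac{\GC(n+i)^{d_F}}{\GC(i)^{d_F}}\,\frac{\wL(i,f,\Ad,\eps^{i-1})}{\wL(n+i,\eps^{i-1})}.
\end{align*}
\end{mainthm*}

The elementary constant differs from the one printed in \cite{H}. Both expressions there are $(4^{d_F}/|D_F|)^{n^2}$ times ours, so they hold for the Tamagawa measure multiplied by this number. For the Tamagawa measure itself the correction is necessary: when $n=1$ and $F=\Q$, the printed value is four times the one given by Rankin's classical formula (Section~\ref{subsec6-2}).

The proofs in \cite{KK,K,KKY,H} determine the Rankin--Selberg series of the lift for all $s$ and then take a residue. In \cite{H} the Euler factors are the integrals
\[
\int|\wF_v(B;X_v)|^2\,|\det B|_v^s\,dB,
\]
where $\wF_v$ is the normalized Siegel series, $X_v$ is a Satake parameter of $f$, and we have shifted $s$ so that the pole is at $s=0$. Most of the work lies in evaluating them through local densities, Hecke operators and Koecher--Maass integrals, with separate arguments at split, inert and ramified places.

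Our observation is that the value at $s=0$ is enough, and that this value is easy to find. The Siegel series is by definition a Fourier series in $B$, so Parseval's identity gives its mean square at every finite place at once. Since the integrand is positive, the same value bounds the higher terms of the Euler factor for all $s\ge0$. This allows us to let $s\to0$ in the Euler product. The global constants are handled by equidistribution of horospheres, which identifies the residue with the Petersson norm, and by comparison with a count of lattice points, which removes the remaining Haar measure constants.

Several ingredients come from earlier work. The local integrals, and the use of similitudes to make the Hermitian forms of odd degree a single orbit, are taken from \cite{H}. For $n=1$ our use of Parseval's identity is the familiar proof that the Kirillov model of a unitary principal series is unitary. At split places it is related to the work of Lapid and Mao \cite{LM} on inner products on models of Speh representations. The relation between horocycles and the Rankin--Selberg method is due to Zagier \cite{Z} and Sarnak \cite{Sa}; see \cite{CC} for Siegel modular varieties. Deducing equidistribution from mixing is an argument of Margulis (see \cite{EM}). Determining an invariant measure by a lattice point count goes back to Siegel's mean value theorem \cite{Si} and Weil's treatment of it.

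Section~\ref{sec2} lists the standard facts that we use, and Section~\ref{sec3} recalls the Fourier expansion of the lift. Section~\ref{sec4} contains the global argument and Section~\ref{sec5} the local one. They are combined in Section~\ref{sec6}. No result of \cite{H} or \cite{K} is used in the proof. We do not recover the closed formula for the Rankin--Selberg integral at all $s$, which is an intermediate step in those papers.

\subsection*{Notation.}

Throughout, $n$ is odd. We write $\fin$ and $\arch$ for the sets of finite and infinite places of $F$, $\A$ and $\A_E$ for the adele rings of $F$ and $E$, and $\A_\fin$ and $F_\infty$ for the finite and infinite parts of $\A$. The absolute discriminants are $D_F$ and $D_E$. The relative different and discriminant are $\mathfrak d_{E/F}$ and $\mathfrak D_{E/F}$.

For $v\in\fin$, let $\cO_v$ and $\cO_{E_v}$ be the maximal orders of $F_v$ and $E_v=E\otimes_FF_v$, and let $q_v$ be the order of the residue field of $F_v$. Put $\eps_v(i)=1$ for even $i$. For odd $i$, put $\eps_v(i)=1,-1,0$ according as $v$ is split, inert or ramified in $E$. The conjugate transpose of a matrix $A$ is $A^*$.

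\section{Preliminaries}\label{sec2}

\subsection{Unitary Groups and Hermitian Matrices}\label{subsec2-1}

Let $\Her_n$ be the $F$-space of Hermitian matrices of size $n$, and $\Her_n(F)^+$ the set of totally positive definite elements of $\Her_n(F)$. Put
\[
G=\{g\in\mathrm{Res}_{E/F}\GL_{2n}\mid g^*Jg=\nu(g)J,\ \nu(g)\in\mathbb G_m\},\qquad
J=\begin{pmatrix}0&-1_n\\1_n&0\end{pmatrix}.
\]
Let $Z$ be its center and $G^1=\{g\in G\mid \nu(g)=\det g=1\}$. We use the elements
\[
\bm m(A)=\begin{pmatrix}A&0\\0&(A^*)^{-1}\end{pmatrix},\qquad
\bm d(t)=\begin{pmatrix}1_n&0\\0&t1_n\end{pmatrix},\qquad
\bm n(u)=\begin{pmatrix}1_n&u\\0&1_n\end{pmatrix}.
\]
The Levi subgroup $M=\{\bm m(A)\bm d(t)\}$ acts on $\Her_n$ from the right. For $m=\bm m(A)\bm d(t)$ in $M(\A)$ we put
\[
B[m]=t^{-1}A^*BA,\qquad \|m\|=|t^{-n}N_{E/F}(\det A)|_\A .
\]
The center acts trivially, and $|\det B[m]|_\A=\|m\|$ for $B\in\Her_n(F)^+$.

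Let $G^+(\A)$, $M^+(\A)$ and $M^+(F)$ be the subgroups on which $\nu$ is positive at every infinite place, and put $M^1=\{m\in M^+(\A)\mid\|m\|=1\}$. We embed $\mathbb R_{>0}$ in the ideles diagonally at the infinite places, and put
\[
a_y=\bm m\bigl(y^{1/(2nd_F)}1_n\bigr)\in G^1(F_\infty)\qquad(y>0).
\]
Then $\|a_y\|=y$, and $M^+(\A)$ is the direct product of $M^1$ and $\{a_y\}$. Since $\det\bm m(A)=\det A/\overline{\det A}$, Hilbert's Theorem 90 gives
\begin{equation}\label{eq:generate}
G^+(\A)=G^1(\A)M^+(\A)=G^1(\A)M^1.
\end{equation}

Let $\Omega$ be the set of $B\in\Her_n(\A)$ that are invertible and positive definite at every infinite place, with the topology induced from $\GL_n(\A_E)$.

\begin{lem}\label{lem:orbit}
The group $M^+(\A)$ acts transitively on $\Omega$.
\end{lem}

\begin{proof}
Let $B\in\Omega$ and $t=\det B$. Then $tB\in\Omega$, and $\det(tB)=t^{n+1}$ is a square, hence a norm. A nondegenerate Hermitian form at a finite place is determined by its rank and its determinant modulo norms, and a unimodular form at an unramified place is integrally equivalent to $1_n$ \cite{J}. So $tB=A^*A$ for some $A\in\GL_n(\A_E)$, that is, $B=1_n[\bm m(A)\bm d(t)]$.
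\end{proof}

Let $\cL\subset\Her_n(F)$ be the lattice of semi-integral matrices, those with diagonal entries in $\cO_F$ and other entries in $\mathfrak d_{E/F}^{-1}$. Its completion $\cL_v$ is dual, under the pairing $\tr(Bz)$, to the lattice $\Her_n(\cO_{E_v})$ of Hermitian matrices with entries in $\cO_{E_v}$.

For $v\in\fin$, let $dB$ be the Haar measure on $\Her_n(F_v)$ with $\vol(\cL_v)=1$. For $v\in\arch$, let it be the Lebesgue measure in the coordinates $B_{ii}$, $\mathrm{Re}\,B_{ij}$, $\mathrm{Im}\,B_{ij}$ ($i<j$). In both cases $|\det B|_v^{-n}dB$ is invariant under $M(F_v)$. The lattices $\cO_F\subset\mathbb R^{d_F}$ and $\mathfrak d_{E/F}^{-1}\subset\mathbb C^{d_F}$ have covolumes $|D_F|^{1/2}$ and $2^{-d_F}|D_E|^{-1/2}|D_F|^2$. Hence $\cL\subset\Her_n(F_\infty)$ has covolume
\begin{equation}\label{eq:covol}
V=2^{-n(n-1)d_F/2}|D_E|^{-n(n-1)/4}|D_F|^{n(2n-1)/2}.
\end{equation}

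\subsection{Adelic Quotients and the Petersson Norm}\label{subsec2-2}

Put
\[
\cX=Z(\A)G(F)\backslash G(\A),\qquad \cY=Z(\A)M^+(F)\backslash M^1 .
\]
The Petersson norm of a cusp form $\phi$ with unitary central character is $\langle\phi,\phi\rangle=\int_\cX|\phi|^2$, taken for the quotient of the Tamagawa measures of $G$ and $Z$. Since $Z=\mathrm{Res}_{E/F}\mathbb G_m$, this is the Tamagawa measure of the adjoint group $G/Z$. We need only its total mass,
\begin{equation}\label{eq:tamagawa}
\vol(\cX)=2.
\end{equation}
Indeed, the simply connected cover $G^1$ has Tamagawa number $1$ \cite{W}. So Ono's formula \cite{O} gives $\vol(\cX)=\#H^0(F,\widehat\mu)/\#\ker^1(F,\widehat\mu)$, where $\widehat\mu$ is the character group of the center of $G^1$. This is $\mathbb Z/2n\mathbb Z$, with the Galois group acting through $\eps$. It has two invariant elements, and $\ker^1(F,\widehat\mu)=0$ because $\widehat\mu$ is split by a cyclic extension.

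We use two facts from reduction theory (see \cite[Chapter 5]{PR} and \cite[I.2.1]{MW}). First, $\cY$ is the norm-one adelic quotient of the reductive group $M/Z$, so it carries an $M^1$-invariant probability measure $dm$. Second, there is a compact set $C\subset M^+(\A)$ such that
\begin{equation}\label{eq:reduction}
M^+(\A)=Z(\A)M^+(F)\,\{\bm m(\diag(r_1,\dots,r_n))\mid r_i\in\mathbb R_{>0}\}\,C .
\end{equation}
To see this, move $t$ into a compact set by $Z(\A)M^+(F)$, and then move $A$ into a Siegel set by $\GL_n(E)$. A Siegel set lies in the product of the positive diagonal matrices and a compact set.

\subsection{Siegel Series}\label{subsec2-3}

Let $v\in\fin$, and let $\psi_v^0$ be an additive character of $F_v$ with conductor $\cO_v$. For $z\in\Her_n(F_v)$, define the integer $k(z)\ge0$ by $q_v^{2k(z)}=[z\cO_{E_v}^n+\cO_{E_v}^n:\cO_{E_v}^n]$.

\begin{defn}
The Siegel series of $B\in\cL_v$ is the power series
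\begin{equation}\label{eq:siegel}
b_v(B;T)=\sum_{z\in\Her_n(F_v)/\Her_n(\cO_{E_v})}\psi_v^0(\tr(Bz))\,T^{k(z)} .
\end{equation}
\end{defn}

Each power of $T$ receives finitely many terms, and the constant term is $1$. Put
\[
\gamma_v(T)=\prod_{i=0}^{n-1}\bigl(1-\eps_v(i)q_v^iT\bigr).
\]

\begin{prop}[{Shimura \cite[Theorem 13.6 and \S15]{Sh}}]\label{prop:shimura}
Let $v$ be any finite place. If $B\in\cL_v$ and $\det B\ne0$, then $b_v(B;T)$ is a polynomial divisible by $\gamma_v(T)$. For $B=0$, since $n$ is odd,
\begin{equation}\label{eq:b0}
b_v(0;T)=\gamma_v(T)/\gamma_v(q_v^nT).
\end{equation}
\end{prop}

Formula \eqref{eq:b0} is the Gindikin--Karpelevich formula for the Siegel parabolic subgroup. For nonsingular $B\in\cL_v$ put
\[
\wF_v(B;X)=X^{-e_v(B)}\frac{b_v(B;q_v^{-n}X^2)}{\gamma_v(q_v^{-n}X^2)},\qquad
e_v(B)=\ord_v\bigl(\mathfrak D_{E/F}^{(n-1)/2}\det B\bigr),
\]
and put $\wF_v(B;X)=0$ for $B\notin\cL_v$. Ikeda's functional equation \cite[Corollary 3.2]{I2} states that $\wF_v(B;X^{-1})=\wF_v(B;X)$. For nonsingular $B\in\cL_v$ we have $\wF_v(B;X)\in X^{-e_v(B)}(1+X^2\mathbb C[X^2])$, and therefore
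\begin{equation}\label{eq:small}
\wF_v(B;X)=\begin{cases}1&\text{if }e_v(B)=0,\\ X+X^{-1}&\text{if }e_v(B)=1.\end{cases}
\end{equation}

\section{Ikeda--Yamana Lift and Main Theorem}\label{sec3}

\subsection{Ikeda--Yamana Lift}\label{subsec3-1}

Let $f$ and $\chi$ be as in the Main Theorem, and let $\{X_v,X_v^{-1}\}$ be the Satake parameters of $f$ at $v\in\fin$. The weights $\kappa_v$ are even because the central character is trivial. So the Ramanujan conjecture holds for $f$ by Blasius \cite{B}:
\[
|X_v|=1\qquad(v\in\fin).
\]
This is also used in \cite{H}. For $B\in\Omega$ put
\[
W_f(B)=\prod_{v\in\fin}|\det B_v|_v^{n/2}\wF_v(B_v;X_v)
\prod_{v\in\arch}(\det B_v)^{(\kappa_v+n-1)/2}e^{-2\pi\tr B_v}.
\]
Almost all factors are $1$ by \eqref{eq:small}. Let $\psi$ be the standard character of $F\backslash\A$. The following statement is all that we need about the lift.

\begin{prop}[{Yamana \cite[Theorem 1.1 and Corollary 11.3]{Y}}]\label{prop:yamana}
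The lift $\I_n(f)$ is a cusp form on $G(F)\backslash G(\A)$ with unitary central character. For $u\in\Her_n(\A)$ and $m\in M^+(\A)$,
\[
\I_n(f)(\bm n(u)m)=\sum_{B\in\Her_n(F)^+}c(B,m)\,W_f(B[m])\,\psi(\tr(Bu)),\qquad |c(B,m)|=1 .
\]
\end{prop}

The lift is scaled here as in \cite[\S3.1]{H}. The factors $c(B,m)$ are products of powers of the $X_v$ and values of unitary characters. In particular the choice of $\chi$ does not affect $|\I_n(f)|$: if we write $\chi(x)=\eta(x/\bar x)$, it twists the lift by the unitary character $\eta(\nu(g)^{-n}\det g)$.

\subsection{Main Theorem}\label{subsec3-2}

Let $L(s,\eps^i)$ and $L(s,f,\Ad,\eps^i)$ be the products over $v\in\fin$ of
\[
L_v(s,\eps^i)=(1-\eps_v(i)q_v^{-s})^{-1},\qquad
L_v(s,f,\Ad,\eps^i)=\prod_{j=-1}^{1}(1-\eps_v(i)X_v^{2j}q_v^{-s})^{-1}.
\]
They converge absolutely for $\mathrm{Re}\,s>1$. The function $L(s,f,\Ad)=L(s,f,\Ad,\eps^0)$ is holomorphic at $s=1$ by Rankin--Selberg theory for $\GL_2$; see \cite{GJ}.

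Put $\GR(s)=\pi^{-s/2}\Gamma(s/2)$ and $\GC(s)=2(2\pi)^{-s}\Gamma(s)$. Let $\GR(s,\eps^i)$ be $\GR(s)$ for even $i$ and $\GR(s+1)$ for odd $i$. Following the conventions of \cite{H}, put
\begin{align*}
\Lambda(s,\eps^i)&=\GR(s,\eps^i)^{d_F}L(s,\eps^i),\\
\Lambda(s,f,\Ad,\eps^i)&=\GR(s,\eps^i)^{d_F}L(s,f,\Ad,\eps^i)\prod_{v\in\arch}\GC(s+\kappa_v-1),
\end{align*}
and define $\wL$ in the same way with $\GC(s)$ in place of $\GR(s,\eps^i)$. We prove the Main Theorem in the following form.

\begin{thm}\label{MT}
Under the hypotheses of the Main Theorem,
\begin{align*}
\per={}&2^{1-n\kappa-n^2d_F}|D_E|^{n(n-1)/4}|D_F|^{-n(2n-1)/2}\\
&\times\prod_{i=1}^n\Bigl(\frac{L(i,f,\Ad,\eps^{i-1})}{L(n+i,\eps^{i-1})}\prod_{v\in\arch}\GC(\kappa_v+i-1)\Bigr).
\end{align*}
\end{thm}

By the definition of $\wL$, this is the second expression in the Main Theorem. It equals the first one because $\GR(s)\GR(s+1)=\GC(s)$ and $n$ is odd, so that
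\[
\prod_{i=1}^n\frac{\GC(i)\GR(i,\eps^{i-1})}{\GR(n+i,\eps^{i-1})}
=\frac{\prod_{i=1}^n\GC(i)^2}{\prod_{j=1}^{2n}\GR(j,\eps^j)}
=\prod_{i=1}^n\frac{\GC(i)^2}{\GR(2i)^2}=2^{-n(n-1)}.
\]

\section{Rankin--Selberg Integrals}\label{sec4}

From now on $s$ is real.

\begin{defn}
For a Borel function $\Phi\ge0$ on $\Omega$, for $m\in M^+(\A)$ and for $y,s>0$, put
\begin{gather*}
\Theta_\Phi(m)=\|m\|^n\sum_{B\in\Her_n(F)^+}\Phi(B[m]),\\
A_\Phi(y)=\int_\cY\Theta_\Phi(ma_y)\,dm,\qquad
\cR(s;\Phi)=\int_0^\infty A_\Phi(y)\,y^s\,\frac{dy}{y}.
\end{gather*}
The value $+\infty$ is allowed.
\end{defn}

We apply this to two functions $\Phi^f=\prod_v\Phi^f_v$ and $\Phi^0=\prod_v\Phi^0_v$. The first is $\Phi^f(B)=|\det B|_\A^{-n}|W_f(B)|^2$, so that
\[
\Phi_v^f(B)=\begin{cases}|\wF_v(B;X_v)|^2&(v\in\fin),\\ (\det B)^{\kappa_v-1}e^{-4\pi\tr B}&(v\in\arch).\end{cases}
\]
The second serves for comparison. For $v\in\fin$, let $\Phi_v^0$ be the characteristic function of $\cL_v$. For $v\in\arch$, let $\Phi_v^0\ge0$ be a continuous function of integral $1$ with compact support in the positive definite cone.

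We first find the limits of $A_{\Phi^f}(y)$ and $A_{\Phi^0}(y)$ as $y\to0$.

\begin{prop}\label{prop:norm}
The function $A_{\Phi^f}$ is bounded, and $\lim_{y\to0}A_{\Phi^f}(y)=\frac12\per$.
\end{prop}

\begin{proof}
Put $\phi=\I_n(f)$. By Proposition~\ref{prop:yamana} and Parseval's identity,
\begin{equation}\label{eq:constterm}
\Theta_{\Phi^f}(m)=\int_{\Her_n(F)\backslash\Her_n(\A)}|\phi(\bm n(u)m)|^2\,du .
\end{equation}
In this proof all quotients carry their invariant probability measures. Since $\phi$ is a cusp form, it is bounded, and hence so are $\Theta_{\Phi^f}$ and $A_{\Phi^f}$. We claim that for fixed $m\in M^1$,
\begin{equation}\label{eq:equi}
\lim_{y\to0}\Theta_{\Phi^f}(ma_y)=\int_{G^1(F)\backslash G^1(\A)}|\phi(gm)|^2\,dg .
\end{equation}

This is the equidistribution of expanding horospheres, and we recall the argument. The function $h(g)=|\phi(gm)|^2$ on $G^1(\A)$ is right invariant under a compact open subgroup $K$ of $G^1(\A_\fin)$. By strong approximation,
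\[
G^1(F)\backslash G^1(\A)/K=\Gamma\backslash H,\qquad H=G^1(F_\infty)\cong SU(n,n)^{d_F},
\]
where $\Gamma=G^1(F)\cap K$ is an irreducible lattice. Let $D$ be a bounded fundamental domain for $\Gamma\cap N$ in $N=\bm n(\Her_n(F_\infty))$. The element $a_y$ commutes with $m$, and $\Her_n(F)$ is dense in $\Her_n(\A_\fin)$. So \eqref{eq:constterm} shows that $\Theta_{\Phi^f}(ma_y)$ is the mean of $h(xa_y)$ over $x\in D$.

We show that this mean tends to $\int_{\Gamma\backslash H}h$ for every bounded continuous $h$ on $\Gamma\backslash H$. All measures involved are probability measures, so we may assume that $h$ has compact support. Let $Q\subset H$ be the group of lower block triangular matrices. The map $p\mapsto a_y^{-1}pa_y$ on $Q$ fixes the diagonal blocks and multiplies the lower left block by $y^{1/(nd_F)}$. Given $\delta>0$, uniform continuity therefore provides a compact neighborhood $U$ of $1$ in $Q$ with
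\[
|h(xpa_y)-h(xa_y)|<\delta\qquad(x\in D,\ p\in U,\ 0<y\le1).
\]
On the open set $NQ$, the Haar measure of $H$ is the product of a Haar measure of $N$ and a right Haar measure of $Q$. Hence our mean is within $\delta$ of the mean of $h(ga_y)$ over $g\in DU$. The latter is the matrix coefficient $\int_{\Gamma\backslash H}h(ga_y)\xi(g)\,dg$, where the function $\xi(g)=\vol(DU)^{-1}\sum_{\gamma\in\Gamma}\mathbf 1_{DU}(\gamma g)$ is bounded and has integral $1$. The action of $H$ on $\Gamma\backslash H$ is mixing by the Howe--Moore theorem \cite{HM}, so this matrix coefficient tends to $\int_{\Gamma\backslash H}h$. This proves \eqref{eq:equi}.

By dominated convergence, $A_{\Phi^f}(y)$ tends to $\lambda(|\phi|^2)$, where $\lambda$ is the probability measure on $\cX$ given by
\[
\lambda(\varphi)=\int_\cY\int_{G^1(F)\backslash G^1(\A)}\varphi(gm)\,dg\,dm .
\]
It is right invariant under $M^1$ and under the normal subgroup $G^1(\A)$, hence under $G^+(\A)$ by \eqref{eq:generate}. This group is transitive on $\cX$, because $G(\A)=G(F)G^+(\A)$. So $\lambda$ is the invariant probability measure on $\cX$, which is half the Tamagawa measure by \eqref{eq:tamagawa}.
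\end{proof}

\begin{lem}\label{lem:count}
\begin{itemize}
\item[(1)] If $\Phi$ is bounded and vanishes outside a compact subset of $\Her_n(\A)$, then $\Theta_\Phi$ is bounded.
\item[(2)] The function $A_{\Phi^0}$ is bounded, it vanishes for large $y$, and $\lim_{y\to0}A_{\Phi^0}(y)=V^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By \eqref{eq:reduction} we may take $m\in\bm m(\diag(r_1,\dots,r_n))C$, so that $\|m\|\ll\prod_ir_i^{2d_F}$. Suppose that $B\in\Her_n(F)^+$ and $\Phi(B[m])\ne0$. Then the entries of $B$ lie in a fixed fractional ideal, and $|B_{ij}|\ll(r_ir_j)^{-1}$ in every complex embedding. Since $B_{ii}\neq0$, such a $B$ can exist only if $r_i\ll1$ for all $i$. In that case the number of such $B$ is
\[
\ll\prod_ir_i^{-2d_F}\prod_{i<j}(r_ir_j)^{-2d_F}=\prod_ir_i^{-2nd_F}\ll\|m\|^{-n}.
\]

(2) Boundedness follows from (1). The vanishing holds because $|\det B|_\A$ is bounded where $\Phi^0(B)\ne0$. Now fix $m\in M^1$. The set
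\[
\cL_m=\{B[m_\infty]\mid B\in\Her_n(F),\ B[m_v]\in\cL_v\text{ for all }v\in\fin\}
\]
is a lattice of covolume $\|m\|^nV=V$ in the space $\Her_n(F_\infty)$ of dimension $n^2d_F$. Thus
\[
\Theta_{\Phi^0}(ma_y)=y^n\sum_{B\in\cL_m}\ \prod_{v\in\arch}\Phi^0_v\bigl(y^{1/(nd_F)}B_v\bigr)
\]
is a Riemann sum, and it tends to $V^{-1}$. By (1) we may integrate this limit over $\cY$.
\end{proof}

Next we factor $\cR$. Define the local Rankin--Selberg integrals and their ratios by
\[
\cR_v(s;\Phi_v)=\int\Phi_v(B)\,|\det B|_v^s\,dB,\qquad
\rho_v(s)=\frac{\cR_v(s;\Phi^f_v)}{\cR_v(s;\Phi^0_v)}\qquad(s\ge0).
\]
The integral is over the nonsingular $B\in\Her_n(F_v)$ if $v\in\fin$, and over the positive definite ones if $v\in\arch$. Note that $\cR_v(0;\Phi^0_v)=1$ for every $v$.

\begin{prop}\label{prop:euler}
For $s>0$ we have $0<\cR(s;\Phi^0)<\infty$ and
\[
\cR(s;\Phi^f)=\cR(s;\Phi^0)\prod_v\rho_v(s).
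\]
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:count}(2). The formula
\[
\mu(\Psi)=\int_0^\infty\!\!\int_\cY\sum_{B\in\Her_n(F)^+}\Psi(B[ma_y])\,dm\,\frac{dy}{y}
\]
defines a nonzero $M^+(\A)$-invariant measure $\mu$ on $\Omega$. It is finite on compact sets by Lemma~\ref{lem:count}(1), since $y=|\det B[ma_y]|_\A$ stays in a compact subset of $\mathbb R_{>0}$ when $B[ma_y]$ stays in a compact subset of $\Omega$. By Lemma~\ref{lem:orbit} and the uniqueness of invariant measures on a homogeneous space, there is a constant $c>0$ such that
\[
\mu=c\prod_vc_v|\det B_v|_v^{-n}dB_v .
\]
Here $c_v^{-1}=\vol\{B\in\cL_v\mid e_v(B)=0\}$ for the finite places unramified in $E$, and $c_v=1$ for the other places. For $\Phi=\Phi^f$ and for $\Phi=\Phi^0$, the function $\Phi_v$ equals $1$ on these sets by \eqref{eq:small}. So monotone convergence gives
\[
\cR(s;\Phi)=\mu\bigl(\Phi\cdot|\det|_\A^{n+s}\bigr)=c\prod_vc_v\cR_v(s;\Phi_v).
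\]
The constants $c$ and $c_v$ cancel when we divide the two identities.
\end{proof}

\section{Local Computation}\label{sec5}

\subsection{The Local Integrals at $s=0$}\label{subsec5-1}

The following proposition produces all the $L$-values in the period formula.

\begin{prop}\label{prop:parseval}
For every finite place $v$,
\[
\rho_v(0)=\int_{\cL_v}|\wF_v(B;X_v)|^2\,dB=\prod_{i=1}^n\frac{L_v(i,f,\Ad,\eps^{i-1})}{L_v(n+i,\eps^{i-1})}.
\]
\end{prop}

\begin{proof}
We omit the subscript $v$ and put $T=q^{-n}X^2$, so that $|T|^2=q^{-2n}$. The functions $B\mapsto\psi^0(\tr(Bz))$ in \eqref{eq:siegel} are distinct characters of the compact group $\cL$. So \eqref{eq:siegel} is a Fourier series on $\cL$ with coefficients $T^{k(z)}$, and
\[
\sum_z|T^{k(z)}|^2=b(0;q^{-2n}).
\]
This sum is finite, because the rational function \eqref{eq:b0} has no pole in the open disc of radius $q^{1-2n}$. The Fourier series, summed in order of increasing $k(z)$, therefore converges in $L^2(\cL)$. For nonsingular $B$, hence almost everywhere, its partial sums are eventually equal to the value of the polynomial $b(B;T)$. Parseval's identity now gives
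\[
\int_\cL|b(B;q^{-n}X^2)|^2\,dB=b(0;q^{-2n}).
\]
We divide by $|\gamma(q^{-n}X^2)|^2$ and use \eqref{eq:b0} and $\overline X=X^{-1}$ to obtain
\[
\int_\cL|\wF(B;X)|^2\,dB=\frac{\gamma(q^{-2n})}{\gamma(q^{-n}X^2)\,\gamma(q^{-n})\,\gamma(q^{-n}X^{-2})}.
\]
Since $n$ is odd, $\gamma(q^{-n}x)=\prod_{i=1}^n(1-\eps(i-1)q^{-i}x)$. Taking $x=q^{-n},X^2,1,X^{-2}$ gives the assertion.
\end{proof}

\begin{lem}\label{lem:arch}
For $v\in\arch$ we have $\rho_v(0)=2^{-n\kappa_v-n(3n-1)/2}\prod_{i=1}^n\GC(\kappa_v+i-1)$.
\end{lem}

\begin{proof}
The gamma integral of the cone of positive Hermitian matrices is
\[
\int_{B>0}(\det B)^{\sigma-1}e^{-\tr B}\,dB=\pi^{n(n-1)/2}\prod_{i=1}^n\Gamma(\sigma+i-1)\qquad(\sigma>0).
\]
The number $\rho_v(0)$ is $(4\pi)^{-n(\kappa_v+n-1)}$ times its value at $\sigma=\kappa_v$. Now substitute $\Gamma(x)=\frac12(2\pi)^x\GC(x)$.
\end{proof}

By these two results and dominated convergence, every $\rho_v$ is finite and continuous on $[0,\infty)$.

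\subsection{A Uniform Estimate}\label{subsec5-2}

In this subsection $v$ is a finite place unramified in $E$. Thus $\cL_v=\Her_n(\cO_{E_v})$ and $e_v(B)=\ord_v(\det B)$. We write $q=q_v$ and $e=e_v$. Implied constants depend only on $n$.

\begin{lem}\label{lem:volumes}
In $\cL_v$ we have $\vol\{e=1\}=q^{-1}+O(q^{-2})$ and $\vol\{e\ge2\}=O(q^{-2})$.
\end{lem}

\begin{proof}
We use induction on $n$, allowing both parities. The case $n=1$ is clear, so let $n\geq2$. The set where $B_{11}$ is a unit has volume $1-q^{-1}$. On it $\det B=B_{11}\det B'$, where the Schur complement $B'$ is uniformly distributed in $\Her_{n-1}(\cO_{E_v})$. By induction, this set contributes $q^{-1}+O(q^{-2})$ to the first volume and $O(q^{-2})$ to the second.

The remaining set has volume $q^{-1}$. On it the reduction of $\det B$ is a polynomial of degree at most $n$ in the other $n^2-1$ coordinates over the residue field. This polynomial is nonzero, as the matrix $\diag\bigl(\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right),1_{n-2}\bigr)$ shows, so it vanishes on a proportion at most $n/q$ of the points. Hence this set contributes $O(q^{-2})$ to both volumes.
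\end{proof}

\begin{prop}\label{prop:uniform}
For all but finitely many $v$, and uniformly in $s\ge0$,
\[
\rho_v(s)=L_v(1+s,f,\Ad)\bigl(1+O(q^{-2})\bigr).
\]
\end{prop}

\begin{proof}
Put $\alpha=X_v^2+1+X_v^{-2}=|X_v+X_v^{-1}|^2-1$. Then $|\alpha|\le3$ and
\[
L_v(1+s,f,\Ad)=1+\alpha q^{-1-s}+O(q^{-2}).
\]
Split $\cL_v$ into the sets $e=0$, $e=1$ and $e\ge2$. By \eqref{eq:small} and Lemma~\ref{lem:volumes},
\begin{equation}\label{eq:tail}
\cR_v(s;\Phi^f_v)-\cR_v(s;\Phi^0_v)=\alpha q^{-1-s}+O(q^{-2})+\int_{e\ge2}|\wF_v(B;X_v)|^2\,|\det B|_v^s\,dB .
\end{equation}
At $s=0$ the left side is $\alpha q^{-1}+O(q^{-2})$ by Proposition~\ref{prop:parseval}. So the last integral is $O(q^{-2})$ at $s=0$. It is nonnegative and nonincreasing in $s$, hence it is $O(q^{-2})$ for all $s\ge0$. Finally, $\cR_v(s;\Phi^0_v)=1+O(q^{-1})$ by Lemma~\ref{lem:volumes}. Dividing \eqref{eq:tail} by this quantity, we obtain $\rho_v(s)=1+\alpha q^{-1-s}+O(q^{-2})$ for large $q$.
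\end{proof}

\section{The Period Formula for the Ikeda--Yamana Lift}\label{sec6}

\subsection{Proof of the Main Theorem}\label{subsec6-1}

\begin{proof}[Proof of Theorem~\ref{MT}]
By Proposition~\ref{prop:uniform}, the product $\prod_{v\in\fin}\rho_v(s)/L_v(1+s,f,\Ad)$ converges uniformly for $0\le s\le1$, and so it is continuous there. Hence $\prod_{v\in\fin}\rho_v(s)$ is finite for $0<s\le1$. Since $L(s,f,\Ad)$ is holomorphic at $s=1$, Proposition~\ref{prop:parseval} gives
\begin{equation}\label{eq:limit}
\lim_{s\to0+}\prod_{v\in\fin}\rho_v(s)
=L(1,f,\Ad)\prod_{v\in\fin}\frac{\rho_v(0)}{L_v(1,f,\Ad)}
=\prod_{i=1}^n\frac{L(i,f,\Ad,\eps^{i-1})}{L(n+i,\eps^{i-1})}.
\end{equation}

Let $\Phi$ be $\Phi^f$ or $\Phi^0$. By Proposition~\ref{prop:euler}, $\cR(1;\Phi)$ is finite. So the part $y\ge1$ of the integral defining $\cR(s;\Phi)$ stays bounded as $s\to0+$. On $(0,1]$ the function $A_\Phi$ is bounded, and the probability measures $sy^s\,dy/y$ concentrate at $0$. Proposition~\ref{prop:norm} and Lemma~\ref{lem:count}(2) therefore give
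\[
\lim_{s\to0+}s\,\cR(s;\Phi^f)=\tfrac12\per,\qquad \lim_{s\to0+}s\,\cR(s;\Phi^0)=V^{-1}.
\]
We multiply the identity of Proposition~\ref{prop:euler} by $s$ and let $s\to0+$. With \eqref{eq:limit} this yields
\[
\per=\frac2V\prod_{v\in\arch}\rho_v(0)\prod_{i=1}^n\frac{L(i,f,\Ad,\eps^{i-1})}{L(n+i,\eps^{i-1})}.
\]
Insert \eqref{eq:covol} and Lemma~\ref{lem:arch}. The discriminants come from $V$ alone, and the exponent of $2$ is
\[
1+\frac{n(n-1)}2d_F-n\kappa-\frac{n(3n-1)}2d_F=1-n\kappa-n^2d_F .
\]
This proves Theorem~\ref{MT}, and with it the Main Theorem.
\end{proof}

\subsection{Comparison with Previous Work}\label{subsec6-2}

The Main Theorem of \cite{H} has the same $L$-values, gamma factors and power of $|D_E|$ as ours. Its second expression has the factor $2^{1-n\kappa+n^2d_F}|D_F|^{-n(4n-1)/2}$, where we have $2^{1-n\kappa-n^2d_F}|D_F|^{-n(2n-1)/2}$. The quotient is $(4^{d_F}/|D_F|)^{n^2}$, and the first expressions have the same quotient.

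The case $n=1$, $F=\Q$ gives an independent test. Here $G/Z=\mathrm{PGL}_2$, and $|\I_1(f)|$ corresponds to $y^{\kappa/2}|f(x+iy)|$ on the upper half-plane $\mathfrak H$, with $f$ normalized. Rankin's formula \cite{R} reads
\[
\int_{\SL_2(\mathbb Z)\backslash\mathfrak H}|f|^2y^{\kappa-2}\,dx\,dy=2^{-\kappa}\pi^{-1}\GC(\kappa)L(1,f,\Ad).
\]
The hyperbolic area of $\SL_2(\mathbb Z)\backslash\mathfrak H$ is $\pi/3$ and the Tamagawa volume is $2$. Multiplying by $6/\pi$, we find
\[
\langle\I_1(f),\,\I_1(f)\rangle=2^{-\kappa}\,\GC(\kappa)\,\frac{L(1,f,\Ad)}{\zeta(2)} .
\]
This agrees with Theorem~\ref{MT}, whereas the formula printed in \cite{H} has $2^{2-\kappa}$ in place of $2^{-\kappa}$.

The difference appears to come from two normalizations in \cite{H}, neither of which occurs in our proof. First, the recursion in Appendix~A there for the volume of $U(n)\times U(n)$ contains the factor $2^{2n-1}$, where the chosen basis gives $2^{-(2n-1)}$. This accounts for $4^{n^2}$ at each infinite place. Second, the Iwasawa constant is computed for the maximal compact subgroup twisted by the different of $F$, while the quoted residue of the Eisenstein series belongs to the untwisted one. This accounts for $|D_F|^{-n^2}$.

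Neither factor is visible in the comparison with Katsurada's theorem in \cite[\S6.2]{H}. There $D_F=1$, and the power of $4$ cancels against the same power in the volume of the fundamental domain. For example, the volume formula used there gives $\pi/12$ for $\SL_2(\mathbb Z)\backslash\mathfrak H$.

\begin{thebibliography}{99}

\bibitem{B} D.~Blasius, Hilbert modular forms and the Ramanujan conjecture, in \emph{Noncommutative Geometry and Number Theory}, Aspects Math. E37, Vieweg, 2006, 35--56.

\bibitem{CC} S.~L.~Cacciatori and M.~A.~Cardella, Uniformization, unipotent flows and the Riemann hypothesis, arXiv:1102.1201.

\bibitem{EM} A.~Eskin and C.~McMullen, Mixing, counting, and equidistribution in Lie groups, \emph{Duke Math. J.} 71 (1993), 181--209.

\bibitem{GJ} S.~Gelbart and H.~Jacquet, A relation between automorphic representations of $\GL(2)$ and $\GL(3)$, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 11 (1978), 471--542.

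\bibitem{H} J.~Higashitani, On the period formula for the Ikeda--Yamana lift for the unitary group, arXiv:2605.18294 (2026).

\bibitem{HM} R.~Howe and C.~C.~Moore, Asymptotic properties of unitary representations, \emph{J. Funct. Anal.} 32 (1979), 72--96.

\bibitem{I1} T.~Ikeda, On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$, \emph{Ann. of Math.} 154 (2001), 641--681.

\bibitem{I2} T.~Ikeda, On the lifting of hermitian modular forms, \emph{Compos. Math.} 144 (2008), 1107--1154.

\bibitem{J} R.~Jacobowitz, Hermitian forms over local fields, \emph{Amer. J. Math.} 84 (1962), 441--465.

\bibitem{K} H.~Katsurada, On the period of the Ikeda lift for $U(m,m)$, \emph{Math. Z.} 286 (2017), 141--178; arXiv:1102.4393.

\bibitem{KK} H.~Katsurada and H.~Kawamura, Ikeda's conjecture on the period of the Duke--Imamo\u{g}lu--Ikeda lift, \emph{Proc. Lond. Math. Soc.} 111 (2015), 445--483.

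\bibitem{KKY} H.~Katsurada, H.~H.~Kim and T.~Yamauchi, Period of the Ikeda type lift for $E_{7,3}$, arXiv:2011.00284.

\bibitem{LM} E.~Lapid and Z.~Mao, Local Rankin--Selberg integrals for Speh representations, \emph{Compos. Math.} 156 (2020), 908--945; arXiv:1806.10528.

\bibitem{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral Decomposition and Eisenstein Series}, Cambridge Tracts in Math. 113, Cambridge Univ. Press, 1995.

\bibitem{O} T.~Ono, On the relative theory of Tamagawa numbers, \emph{Ann. of Math.} 82 (1965), 88--111.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem{R} R.~A.~Rankin, Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions II, \emph{Proc. Cambridge Philos. Soc.} 35 (1939), 357--372.

\bibitem{Sa} P.~Sarnak, Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series, \emph{Comm. Pure Appl. Math.} 34 (1981), 719--739.

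\bibitem{Sh} G.~Shimura, \emph{Euler Products and Eisenstein Series}, CBMS Regional Conf. Ser. in Math. 93, Amer. Math. Soc., 1997.

\bibitem{Si} C.~L.~Siegel, A mean value theorem in geometry of numbers, \emph{Ann. of Math.} 46 (1945), 340--347.

\bibitem{W} A.~Weil, \emph{Adeles and Algebraic Groups}, Progr. Math. 23, Birkh\"auser, 1982.

\bibitem{Y} S.~Yamana, On the lifting of Hilbert cusp forms to Hilbert--Hermitian cusp forms, \emph{Trans. Amer. Math. Soc.} 373 (2020), 5395--5438.

\bibitem{Z} D.~Zagier, Eisenstein series and the Riemann zeta function, in \emph{Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979)}, Springer, 1981, 275--301.

\end{thebibliography}

\end{document}
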